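\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\kR}{\mathcal{R}}
\newcommand{\kT}{\mathcal{T}}
\newcommand{\kN}{\mathcal{N}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Matrix generalizations of the Krichever--Novikov equation]
{Triangular matrices and matrix generalizations of the
Krichever--Novikov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Krichever--Novikov equation depends on a polynomial $P$ of degree at
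most four. We prove that it has an integrable matrix generalization, given
by a non-commutative rational expression of arbitrary order, if and only if
$P$ is a square. This confirms a conjecture of Sokolov. For equations of
KdV type we allow holomorphic right-hand sides as well, and need only one
higher symmetry on matrices of size two.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $P\in\CC[u]$ be a polynomial of degree at most four, $u=u(x,t)$ and
$u_j=\partial_x^ju$. The evolution equation
\begin{equation}\label{E:KN}
u_t=F:=u_3-\frac32\,\frac{u_2^2-P(u)}{u_1}
\end{equation}
was found by Krichever and Novikov \cite{KN} in their work on solutions of
the KP equation attached to vector bundles of rank two on an elliptic
curve. It is Hamiltonian and has an infinite hierarchy of symmetries
\cite{Sok84}. Among the integrable equations $u_t=u_3+f(u,u_1,u_2)$ it is
exceptional: all the others are linearizable or related to the KdV equation
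by a differential substitution, see \cite{SSY,MS}.

Many integrable equations keep their symmetries when the unknown function
is replaced by a square matrix $U$ of arbitrary size, provided the factors
are put in a suitable order. The basic example is the matrix KdV equation
$U_t=U_3+3UU_1+3U_1U$. Equations of this kind were studied by Svinolupov
and Sokolov \cite{SS}, Etingof, Gelfand and Retakh \cite{EGR}, Olver and
Sokolov \cite{OS} and Kupershmidt \cite{Ku}. For $P=0$, the equation
(\ref{E:KN}) is the Schwarzian KdV equation, whose matrix form is
$$
U_t=U_3-\tfrac32\,U_2U_1^{-1}U_2 .
$$
Adler \cite{Ad} constructed generalizations of the latter equation
containing parameters. On the other hand, Sokolov conjectured that for
generic $P$ the equation (\ref{E:KN}) has no matrix generalization
\cite[Section 4.2.1]{Sok17}. As far as we know, this has remained open.

Non-existence results for some other systems were obtained by Adler and
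Sokolov \cite{AS}. They concern homogeneous polynomial equations, so that a
candidate involves only finitely many unknown coefficients. The right-hand
side of (\ref{E:KN}) is a rational function, and a matrix generalization
might contain further denominators, or derivatives of high order which
cancel for commuting variables. Hence, there is no finite ansatz to test.

We use the following terminology. Let $\kR$ be the set of expressions built
from complex numbers and non-commuting variables $U,U_1,U_2,\dots$ by
addition, multiplication and inversion, such that the substitution
$U_j=u_j$ makes sense in the field $K=\CC(u,u_1,\dots)$. The result of this
substitution is the \emph{scalar value} of the expression. We call
$\bG\in\kR$ a \emph{symmetry} of $\bF\in\kR$ if the flows $U_t=\bF$ and
$U_\tau=\bG$ commute on matrices of every size. An \emph{integrable matrix
generalization} of (\ref{E:KN}) is an expression $\bF\in\kR$ with scalar
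value $F$, which has symmetries with scalar values of arbitrarily high
order. Thus, constant matrix coefficients, traces and transposition are not
allowed.

\begin{theorem}\label{T:A}
The equation (\ref{E:KN}) has an integrable matrix generalization if and
only if $P=p^2$ for some polynomial $p=p_2u^2+p_1u+p_0$. In that case, such
a generalization is given by
\begin{equation}\label{E:matrixKN}
U_t=U_3-\tfrac32\bigl(U_2-p(U)\bigr)U_1^{-1}\bigl(U_2+p(U)\bigr)
+3p_2\,[U_1,U].
\end{equation}
\end{theorem}

\noindent
This proves Sokolov's conjecture for every quartic with distinct roots, and
excludes degenerate cases like $P=u$ or $P=u^2+1$ as well. The new part of
the theorem is the necessity of the condition $P=p^2$. The equation
(\ref{E:matrixKN}) is of the kind constructed in \cite{Ad}, and we prove
its integrability for the sake of completeness.

One may ask whether non-rational expressions like $\sqrt{P(U)}$ or $\wp(U)$
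could help. For equations of KdV type, they do not. Let $\bG$ be a function
of finitely many matrices $U,U_1,\dots$ of size $2\times2$, with values in
matrices of the same size, holomorphic near a point where all arguments are
scalar and $U_1\ne0$. We say that $\bG$ is a \emph{holomorphic lift} of a
function $G(u,u_1,\dots)$ if it commutes with simultaneous conjugation and
acts on diagonal matrices by applying $G$ to each of the two entries.

\begin{theorem}\label{T:B}
Suppose that a holomorphic lift of $F$ of the form
$U_3+\mathbf{f}(U,U_1,U_2)$ and a holomorphic lift of some function of
order at least five define commuting flows. Then $P$ is the square of a
polynomial.
\end{theorem}

\noindent
Both proofs use only \emph{upper triangular} matrices of size two. Their
diagonal entries are two solutions of (\ref{E:KN}), and the remaining entry
satisfies a linear equation. The obstruction appears in the third order of
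an expansion with respect to the difference of the two solutions.

\section{Brief description of the method}\label{S:method}

In this section we reduce the non-existence statements to a theorem about
scalar linear differential operators, which is proved in
Section~\ref{S:proof}.

Let $u$ and $v$ be two independent solutions of (\ref{E:KN}) and
$\KK=\CC(u,v,u_1,v_1,\dots)$. We denote by $D$ and $D_t$ the total
derivatives with respect to $x$ and $t$. A prime stands for $D$, and a dot
for the derivative of a function of one variable. For $G\in K$, let
$\tilde G$ be the same function of $v,v_1,\dots$, and let
$G_*=\sum_j(\partial G/\partial u_j)D^j$. The subring
$\kT=K\otimes_\CC K\subset\KK$ consists of the fractions whose denominator
is the product of a polynomial in the $u_j$ and a polynomial in the $v_j$.
The \emph{diagonal} is given by $v_j=u_j$ for all $j\ge0$. We put
\begin{gather*}
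\xi=\frac{u_2}{u_1},\qquad \eta=\frac{v_2}{v_1},\qquad
S=\xi'-\frac{\xi^2}{2},\qquad f=\frac{P(u)}{u_1^2},\\
H=S+\tfrac32f,\qquad q=3S-\tfrac32f,\qquad Q=\tfrac12(q+\tilde q),\qquad
\Lambda=D^3+qD,\\
\eps=u-v,\qquad \chi=\sqrt{u_1v_1},\qquad m=\eps/\chi,\qquad m_j=D^jm,
\end{gather*}
where $\chi=u_1$ on the diagonal. Note that $F=u_1H$.

\begin{lemma}\label{L:triangular}
Let $\bG\in\kR$ have scalar value $G$. Then there is a differential
operator $M\in\kT[D]$ such that
$$
\bG\begin{pmatrix}u&w\\0&v\end{pmatrix}=
\begin{pmatrix}G&M(w)\\0&\tilde G\end{pmatrix}
\qquad\text{and}\qquad M(u-v)=G-\tilde G .
$$
Its restriction to the diagonal is $G_*$. The same holds for a holomorphic
lift of $G$, with an operator $M$ having holomorphic coefficients.
\end{lemma}

\begin{proof}
Matrices of the stated shape are closed under the operations defining
$\kR$. For a holomorphic lift, this shape is forced by conjugation with
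$\mathsf{diag}(\lambda,1)$, which multiplies all $w_j$ by $\lambda$. The
matrix with $w=u-v$ is conjugate to $\mathsf{diag}(u,v)$ by a constant
matrix. This gives the second formula, and its linearization at $v=u$ gives
the restriction of $M$ to the diagonal.
\end{proof}

\noindent
Evaluation on triangular matrices is a standard tool of non-commutative
function theory \cite{KVV}. We apply it to commuting flows $U_t=\bF$ and
$U_\tau=\bG$, where $\bF$ reduces to $F$ on scalars.

\begin{itemize}
\item The two flows give linear equations $w_t=L(w)$ and $w_\tau=M(w)$.
They satisfy
\begin{equation}\label{E:ZC}
D_\tau L-D_tM+[L,M]=0,
\end{equation}
where $D_\tau$ is the total derivative along $u_\tau=G$, $v_\tau=\tilde G$.
Whenever (\ref{E:ZC}) holds for some symmetry $G$ of (\ref{E:KN}), we say
that $M$ is \emph{compatible} with $L$.

\item The substitution $w=\theta y$ replaces $L$ by its \emph{gauge
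transform} $L^\theta=\theta^{-1}L\,\theta-D_t(\theta)/\theta$. It acts on
$M$ in the same way, with $D_\tau$ in place of $D_t$, and preserves
(\ref{E:ZC}). A direct computation gives $(F_*)^{u_1}=\Lambda$.

\item Suppose that $L$ is monic of order three, and write
\begin{equation}\label{E:abc}
L^\chi=D^3+aD^2+(Q+\beta)D+c .
\end{equation}
Then $a$, $\beta$ and $c$ vanish on the diagonal, and the relation
$L(u-v)=F-\tilde F$ becomes
\begin{equation}\label{E:key}
a\,m_2+\beta\,m_1+c\,m=\Phi,\qquad \Phi:=D_tm-m_3-Qm_1 .
\end{equation}
\end{itemize}

\noindent
The function $\Phi$ is determined by $P$, whereas $a$, $\beta$ and $c$ are
restricted by (\ref{E:ZC}). We shall show that these conditions contradict
each other unless $P$ is a square.

\begin{theorem}\label{T:main}
Assume that $P$ is not a square, and let $L$ be a differential operator
such that $L(u-v)=F-\tilde F$.
\begin{enumerate}
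\item If $L\in\kT[D]$, then the operators $M\in\kT[D]$ compatible with $L$
have bounded order.
\item If $L$ is monic of order three and its coefficients are holomorphic
functions of $u,v,u_1,v_1,u_2,v_2$ near a point of the diagonal, then no
operator of order at least five with holomorphic coefficients is compatible
with $L$.
\end{enumerate}
\end{theorem}

\noindent
In Lemma \ref{L:triangular}, the order of $M$ is at least that of $G$.
Hence, part (1) gives the necessity in Theorem \ref{T:A}, and part (2)
gives Theorem \ref{T:B}. The sufficiency in Theorem \ref{T:A} is proved in
Section \ref{S:existence}.

\section{Proof of the main theorem}\label{S:proof}

We first describe the conserved densities of a pair of Krichever--Novikov
equations and show how an operator $L$ produces such densities. Then we
determine the two highest coefficients of $L$ and expand (\ref{E:key})
along the diagonal.

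\subsection{Conserved densities of a pair of solutions}
In this and the next subsection, a function is an element of an algebraic
extension of $\KK$, or a meromorphic germ in finitely many of the variables
$u_j,v_j$. Its \emph{order in $u$} is the largest $j$ such that it depends
on $u_j$. A function $\rho$ is \emph{conserved} if $D_t\rho=D\sigma$ for
some function $\sigma$. Let
$E_u=\sum_j(-D)^j\circ\partial/\partial u_j$ and $E_v$ be the variational
derivatives. If $\rho$ is conserved, then $\gamma=E_u(\rho)$ satisfies the
adjoint linearized equation
\begin{equation}\label{E:cosym}
D_t\gamma+F_*^\dagger(\gamma)=0,\qquad\text{equivalently}\qquad
(D_t+\Lambda^\dagger)(u_1\gamma)=0,
\end{equation}
and $\sum_j(\partial\gamma/\partial u_j)D^j$ is self-adjoint, see
\cite[Chapter 5]{Ol}.

We need two formulae. First, $u_1E_u(q)=-3H'$. Hence $q$ is not a total
derivative, and it is conserved since $E_u(q)F=-3HH'$. Second, let
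$n=p(u)/u_1$ for some function $p$. Then $D_tn=Hn'-H'n$ and
$n'''+2Sn'+S'n=\dddot p\,u_1^2$, so that
\begin{equation}\label{E:point}
(D_t-\Lambda)\Bigl(\frac{p}{u_1}\Bigr)=
-\dddot p\,u_1^2+\frac32\,\frac{2P\dot p-\dot Pp}{u_1^2}.
\end{equation}
If $p\ne0$ and this expression is constant, then $p$ is a polynomial and
$P\in\CC p^2$.

\begin{lemma}\label{L:cosym}
Let $\rho$ be conserved and $\gamma=E_u(\rho)$.
\begin{enumerate}
\item The function $\gamma$ does not depend on the $v_j$.
\item If $\gamma\ne0$, then its order is $2r$ for some $r\ge1$. For
$r\ge2$, the function $u_1^2\,\partial\gamma/\partial u_{2r}$ is constant.
For $r=1$ we have $u_1\gamma=2D(p/u_1)$, where $p(u)$ is a polynomial and
$P\in\CC p^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $Y=u_1\sum_j(\partial\gamma/\partial v_j)D^j\circ v_1$. Linearizing
(\ref{E:cosym}) with respect to $v$, we get
$$
D_tY+Y(D^3+\tilde qD)-(D^3+D\circ q)Y=0 .
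$$
Suppose that $Y=y_0D^l+y_1D^{l-1}+\cdots$ with $y_0\ne0$. The coefficients
of $D^{l+2}$ and $D^{l+1}$ give $y_0'=0$ and $3y_1'=y_0(\tilde q-q)$. This
is impossible, as $E_u(q)\ne0$.

(2) Since $X=\gamma_*$ is self-adjoint, $\gamma$ has even order $2r$, where
we put $r=0$ for a constant. Let $x_0=\partial\gamma/\partial u_{2r}$.
Linearizing (\ref{E:cosym}) with respect to $u$, we get
$$
\bigl(D_tX+XF_*+F_*^\dagger X\bigr)+\sum_{i,j\le2}(-D)^i\circ
\gamma\,\frac{\partial^2F}{\partial u_i\partial u_j}\,D^j=0 .
$$
The bracket equals $-3u_1^{-2}D(u_1^2x_0)\,D^{2r+2}$ plus terms of lower
order, and the sum has leading term $-3\gamma u_1^{-1}D^4$. This excludes
$r=0$ and proves the claim for $r\ge2$. For $r=1$ we obtain
$u_1\gamma=2n'$ with $n=-u_1^2x_0/2$. So $n$ has order at most one, and
differentiation with respect to $u_2$ gives
$u_1\,\partial n/\partial u_1=-n$. Thus $n=p(u)/u_1$. By (\ref{E:cosym}),
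the expression (\ref{E:point}) is constant.
\end{proof}

\begin{corollary}\label{C:top}
Let $\rho$ be a conserved function depending on some $u_j$, and let $r$ be
its order in $u$. Then $r\ge1$ and
$$
\rho=\mathrm{const}\cdot\frac{u_r^2}{u_1^2}+\alpha_1u_r+\alpha_0
\quad(r\ge2),\qquad
\rho=\frac{p(u)}{u_1}+\alpha_1u_1+\alpha_0\quad(r=1),
$$
where $\alpha_0,\alpha_1$ do not depend on $u_r$, and $p=0$ unless $P$ is a
square. If $\rho$ has order $s$ in $v$, then
$\partial^2\rho/\partial u_r\partial v_s=0$.
\end{corollary}

\begin{proof}
If $r=0$, then $\gamma=\partial\rho/\partial u$ is non-zero and has order
less than two, contrary to Lemma \ref{L:cosym}. The remaining claims follow
from that lemma and the identities
$$
\frac{\partial\gamma}{\partial u_{2r}}
=(-1)^r\frac{\partial^2\rho}{\partial u_r^2},\qquad
\frac{\partial\gamma}{\partial v_{r+s}}
=(-1)^r\frac{\partial^2\rho}{\partial u_r\partial v_s}.
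$$
\end{proof}

\begin{remark}\label{R:Airy}
These proofs work over any algebraically closed field of constants of
characteristic zero. For the linear equation $z_t=z_3$, the same argument
gives $D_tX=[D^3,X]$, so the leading coefficient of $X$ is constant. Hence,
both for this equation and for (\ref{E:KN}) with $P=0$, a conserved
function with highest variable $z_s$ is a linear combination of
$z_s^{-1},1,z_s,z_s^2$ with coefficients independent of $z_s$.
\end{remark}

\subsection{Canonical densities of a linear equation}
For a differential operator $X$ and a Laurent series $h$ in $k^{-1}$, let
$\hat X$ be obtained from $X$ by replacing $D$ with $D+h$, and put
$X[h]=\hat X(1)$. The next proposition is a version of the canonical
conservation laws of the symmetry approach \cite{MSS}, in the form going
back to Chen, Lee and Liu \cite{CLL}. We give a proof because our operator
$L$ is not the linearization of the underlying equation.

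\begin{proposition}\label{P:Riccati}
Let $L=a_ND^N+\cdots$ have order $N\ge3$, let $M$ be a compatible operator
of order $l$, and let $D_\tau L$ have order at most $d$. Then there are
series
$$
h=\sum_{j\ge-1}h_jk^{-j},\qquad g=k^N+\sum_{j\ge-1}g_jk^{-j},\qquad
h_{-1}=a_N^{-1/N},
$$
such that $L[h]=g$ and $D_th_j=Dg_j$ for $j<l-d-1$. Their coefficients lie
in the field obtained by adjoining $h_{-1}$. If there are compatible
operators of unbounded order, then one can achieve $D_th=Dg$.
\end{proposition}

\begin{proof}
For any $g$ of this form, the equation $L[h]=g$ determines $h$ recursively,
and $h_j$ involves only those $g_i$ with $i<j$. Let $j<l-d-1$ and suppose
that $D_th_i=Dg_i$ for $i<j$. Put $g_i=0$ for $i\ge j$ for the moment. We
have to show that $D_th_j$ is a total derivative.

The operator $\nabla=D_t+g$ satisfies $(\nabla-\hat L)(1)=0$ and
$$
[\nabla,D+h]=D_th-Dg=D_t(h_j)k^{-j}+O(k^{-j-1}).
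$$
Write $\mu=M[h]=\mu_0k^l\exp\bigl(\sum_{i\ge1}\nu_ik^{-i}\bigr)$ and
$M=\sum b_iD^i$. By (\ref{E:ZC}),
$$
(\nabla-\hat L)(\mu)=[\nabla-\hat L,\hat M](1)
=(D_\tau L)[h]+\sum_ib_i\,[\nabla,(D+h)^i](1).
$$
We divide by $\mu$. The first term on the right becomes $O(k^{d-l})$, and
$d-l\le-j-2$. Therefore
$$
\frac{D_t\mu}{\mu}+L[h]-L\Bigl[h+\frac{\mu'}{\mu}\Bigr]
=\frac{l}{h_{-1}}\,D_t(h_j)\,k^{-j-1}+O(k^{-j-2}).
$$
If $\mu_0'\ne0$, the left-hand side has degree $N-1>0$ in $k$, which is
impossible. So $\mu_0$ is constant. If all $\nu_i$ are constant, the
left-hand side vanishes. Otherwise its leading term is
$-Nh_{-1}^{-1}\nu_i'\,k^{N-1-i}$, where $\nu_i$ is the first non-constant
coefficient. Hence $D_th_j$ is either zero or equal to $-(N/l)\,\nu_i'$.
\end{proof}

\begin{remark}\label{R:densities}
A gauge transformation by $\theta$ subtracts $\theta'/\theta$ from $h_0$
and $D_t(\theta)/\theta$ from $g_0$, and changes no other coefficient. For
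a monic operator we take $h_{-1}=1$ and $g_{-1}=0$. For the operator
(\ref{E:abc}), the equation for $h$ reads
$$
h^3+3hh'+h''+a(h^2+h')+(Q+\beta)h+c=k^3+g_0+\cdots .
$$
It gives $h_0=-a/3$. If $D_ta=D\sigma$ and $g_0=-\sigma/3$, then $-3h_1-Q$
and $-3h_2$ agree up to total derivatives with
\begin{equation}\label{E:rho}
\rho_1=\beta-\frac{a^2}{3},\qquad
\rho_2=c-\frac{a(Q+\beta)}{3}+\frac{2a^3}{27}+\frac{\sigma}{3}.
\end{equation}
Since $Q$ is conserved, the conditions for $j=0,1,2$ say that $a$, $\rho_1$
and $\rho_2$ are conserved.
\end{remark}

\subsection{Computation of the function $\Phi$}
Both $y=u_1^{-1/2}$ and $y=u\,u_1^{-1/2}$ satisfy $y''=-\frac12Sy$ and
$D_ty=Hy'-\frac12H'y$. The function $m$ is a difference of two products of
such a function of $u$ with such a function of $v$. Differentiating only
the first, respectively the second factors, we get $m'=m^++m^-$ with
$\chi m^+=u_1-\frac12\eps\xi$ and $\chi m^-=-v_1-\frac12\eps\eta$. The
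Leibniz rule now gives
$$
\tfrac23\Phi=fm^++\tilde fm^-+\tfrac12(f+\tilde f)m'
-\tfrac12(f+\tilde f)'m .
$$
After rearranging the terms, this becomes
\begin{equation}\label{E:Phi}
\begin{aligned}
\tfrac23\chi\Phi={}&\frac{\eps}{4}(f-\tilde f)(\xi-\eta)
-\frac{\eps}{4}\Bigl(\frac1{u_1}-\frac1{v_1}\Bigr)
\bigl(\dot P(u)-\dot P(v)\bigr)\\
&+\frac12\Bigl(\frac1{u_1}+\frac1{v_1}\Bigr)
\Bigl(P(u)-P(v)-\frac{\eps}{2}\bigl(\dot P(u)+\dot P(v)\bigr)\Bigr)\\
&-\frac12\Bigl(\frac1{u_1}-\frac1{v_1}\Bigr)^2
\bigl(v_1P(u)-u_1P(v)\bigr).
\end{aligned}
\end{equation}
We also note that
\begin{equation}\label{E:oneps}
\chi m_1=u_1-v_1\quad\text{and}\quad\chi m_2=v_1\xi-u_1\eta
\qquad\text{for }\eps=0 .
\end{equation}
So the substitution $v=u$, $v_1=u_1$ annihilates $m$, $m_1$ and $\Phi$, but
not $m_2$. By (\ref{E:key}),
\begin{equation}\label{E:avanish}
a\big|_{v=u,\;v_1=u_1}=0 .
\end{equation}

\subsection{The two highest coefficients in the rational case}
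\label{SS:rational}
For the rest of Section \ref{S:proof} we assume that $P$ is not a square.
In this subsection, $L\in\kT[D]$ satisfies $L(u-v)=F-\tilde F$ and has
compatible operators in $\kT[D]$ of unbounded order. Its restriction to the
diagonal is $F_*$, so its order $N$ is at least three.

\begin{lemma}\label{L:monic}
The operator $L$ is monic of order three.
\end{lemma}

\begin{proof}
By Proposition \ref{P:Riccati}, the function $\rho=a_N^{-1/N}$ is
conserved. Suppose that it depends on both groups of variables, with orders
$r$ and $s$. By Corollary \ref{C:top} and its counterpart for $v$, we have
$\rho=\alpha(u_r)+\alpha^*(v_s)$. Here $\alpha$ and $\alpha^*$ are
non-constant Laurent polynomials whose coefficients are algebraic functions
of the remaining variables. Hence $\rho$ vanishes on a curve in the
$(u_r,v_s)$-plane which is neither horizontal nor vertical. The function
$a_N=\rho^{-N}$ has a pole along this curve, contradicting $a_N\in\kT$.

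So $a_N$ depends on one group of variables at most, and is determined by
its restriction to the diagonal. Comparison with $F_*$ gives $N=3$ and
$a_3=1$.
\end{proof}

\noindent
Thus (\ref{E:abc}) holds with $a,\beta,c\in\kT$. To bound the poles of $a$,
we introduce a family of degree functions.

\medskip
\noindent
$\bullet$ Fix $r\ge0$, and let $\Bbbk$ be an algebraic closure of
$\CC(u,\dots,u_{r-1},v,v_1,\dots)$. Let $\zeta$ be either $\infty$ or an
element algebraic over $\CC(u,\dots,u_{r-1})$. For $\zeta=\infty$ put
$z_0=u_r$ and $\delta=\frac12$. Otherwise put $z_0=u_r-\zeta$ and
$\delta=-\frac12$. For $j\ge1$ let $z_j=u_{r+j}$.

\medskip
\noindent
$\bullet$ Grade the ring $\Bbbk[z_0,z_1,\dots]$ by $\deg z_j=j+\delta$.
Its field of fractions contains $\KK$ and carries the derivations $D$ and
$D_t$. Each non-zero element of this field has a degree and a leading form,
obtained from the highest homogeneous components of its numerator and
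denominator. The degree of an element of $\Bbbk(u_r)$ is half the order of
its pole at $\zeta$.

\begin{lemma}\label{L:graded}
The derivations $D$ and $D_t$ raise degrees by at most $1$ and $3$
respectively. On leading forms they induce $\Bbbk$-linear derivations
$D^0=\sum z_{j+1}\partial/\partial z_j$ and $D_t^0$. The latter is the flow
of $z_t=z_3$, or of (\ref{E:KN}) with $P=0$ written in the variables
$z_j=u_j$ or $z_j=u_{j+1}$. Moreover, $\deg Dy=\deg y+1$ whenever
$\deg y\ne0$.
\end{lemma}

\begin{proof}
It suffices to consider the generators $z_j$ and the elements of $\Bbbk$.
For $y\in\Bbbk$, the element $Dy$ lies in $\Bbbk+\Bbbk u_r$. Its degree is
at most $\frac12$, and at most $0$ if $\zeta$ is finite. Applying this also
to $y=\zeta$, we get the claim about $D$. The last assertion follows
because the kernel of $D^0$ is $\Bbbk$.

Next, $D_tu_i=D^iF$. Let $r\ge2$. Then $D^i(F-u_3)$ is a
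$\CC(u,u_1)$-linear combination of monomials $u_{j_1}\cdots u_{j_n}$ with
$2\le j_\nu\le i+2$ and $\sum(j_\nu-1)\le i+2$. If such a monomial has no,
exactly one, or at least two factors of positive degree, then its degree is
at most
$$
0,\qquad i+2-r+\delta,\qquad\text{or}\qquad i+2-2(r-1-\delta)
$$
respectively. The last two numbers are less than $i+3-r+\delta$. So $D^iF$
has leading form $u_{i+3}$ for $i\ge r$.

For $r=1$ and $\zeta\ne0,\infty$, the leading form of $F$ is $u_3$. In the
other cases with $r\le1$, it is $u_3-\frac32u_2^2/u_1$. Applying $(D^0)^i$
to it gives the leading form of $D^iF$.

In all cases $\deg D^iF\le2+\delta$ for $i<r$. Hence
$\deg D_ty\le2+\delta$ for $y\in\Bbbk$, and these terms, including
$D_t\zeta$, do not contribute to $D_t^0$.
\end{proof}

\begin{proposition}\label{P:bound}
For all $r$ and $\zeta$ we have $\deg a\le1$.
\end{proposition}

\begin{proof}
Since $L(\eps)=D_t\eps$, we have $L^\eps=D^3+AD^2+BD$ with $A=a+3m'/m$.
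Logarithmic derivatives have degree at most one, so it is enough to prove
that $\kappa=\max(\deg A,\frac12\deg B)\le1$. Suppose that $\kappa>1$.
Proposition \ref{P:Riccati} gives series over $\KK$ with $D_th=Dg$ and
$$
h^3+Ah^2+Bh+(3h+A)h'+h''=k^3+\sum_{j\ge0}g_jk^{-j}.
$$
By induction and Lemma \ref{L:graded}, we get
$$
\deg h_j\le(j+1)\kappa,\qquad\deg g_j\le(j+1)\kappa+2<(j+3)\kappa .
$$
Let $\bar A$, $\bar B$, $\bar h_j$, $\bar g_j$ be the components of degree
$\kappa$, $2\kappa$, $(j+1)\kappa$, $(j+1)\kappa+2$ respectively. Each of
them is the leading form or zero. Then $D_t^0\bar h_j=D^0\bar g_j$. As
$\kappa>1$, the terms containing $h'$, $h''$ or $g_j$ drop out, and the
series $\bar h=k+\sum_{j\ge0}\bar h_jk^{-j}$ satisfies
\begin{equation}\label{E:unit}
\bar h\,(\bar h^2+\bar A\bar h+\bar B)=k^3 .
\end{equation}
In particular, all $\bar h_j$ are polynomials in $\bar A=-3\bar h_0$ and
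$\bar B=3\bar h_0^2-3\bar h_1$.

One of $\bar A,\bar B$ is non-zero of positive degree. So there is a
highest variable $z_s$ occurring in them. By Remark \ref{R:Airy}, every
$\bar h_j$ is a linear combination of $z_s^{-1},1,z_s,z_s^2$ over the field
$\Bbbk_s=\Bbbk(z_0,\dots,z_{s-1})$. Hence $\bar h$, $\bar A$ and $\bar B$
are Laurent polynomials in $z_s$ over the field $\Bbbk_s((k^{-1}))$. By
(\ref{E:unit}), $\bar h$ is a unit of this ring, that is, a monomial. Its
coefficient at $z_s^0$ is $k+\cdots\ne0$. Thus $\bar h$ does not depend on
$z_s$, and neither do $\bar A$ and $\bar B$. This is a contradiction.
\end{proof}

\begin{proposition}\label{P:a}
We have $a=\psi(u)u_1-\psi(v)v_1$ for some $\psi\in\CC(u)$.
\end{proposition}

\begin{proof}
The function $a$ is conserved. Suppose that it depends on some $u_j$. By
Corollary \ref{C:top}, its order in $u$ is $r+1$ with $r\ge0$, and
$$
a=\alpha_2u_{r+1}^2+\alpha_1u_{r+1}+\alpha_0,\qquad
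\alpha_i\in\kT\cap\Bbbk(u_r).
$$
By the definition of $\kT$, all poles of the $\alpha_i$ as functions of
$u_r$ are among the points $\zeta$ considered above. Proposition
\ref{P:bound} gives $\deg\alpha_i+i(1+\delta)\le1$ for each $\zeta$. So
$\alpha_2$ has no finite poles, $\alpha_1$ has at most simple ones, and
both vanish at infinity. It follows that
$$
\alpha_2=0,\qquad\alpha_1=\sum_\zeta\frac{c_\zeta}{u_r-\zeta}\ne0,
\qquad c_\zeta\in\Bbbk .
$$

We claim that $\alpha_1$ does not depend on the $v_j$. Let $\mathsf d$ be
the differential with respect to all $u_i$ and $v_j$. Integration by parts
gives
\begin{equation}\label{E:byparts}
\mathsf da=E_u(a)\,\mathsf du+E_v(a)\,\mathsf dv+D\vartheta,
\end{equation}
where $\vartheta$ is a one-form over $\KK$ with coefficient $\alpha_1$ at
$\mathsf du_r$. By Lemma \ref{L:cosym}(1), the form $D(\mathsf d\vartheta)$
has no mixed terms $\mathsf du_i\wedge\mathsf dv_j$. The same is then true
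of $\mathsf d\vartheta$: a mixed term with maximal $i$ would produce a term
$\mathsf du_{i+1}\wedge\mathsf dv_j$ which cannot cancel. Hence
$\partial\alpha_1/\partial v_j$ is the $u_r$-derivative of a rational
function. Its residues $\partial c_\zeta/\partial v_j$ vanish, which proves
the claim.

If $r\ge1$, then (\ref{E:avanish}) shows that
$\alpha_1=\partial a/\partial u_{r+1}$ vanishes for $v=u$, $v_1=u_1$. By
the claim, $\alpha_1=0$, a contradiction. So $r=0$ and $\alpha_1=\psi(u)$.
The function $\psi(u)u_1$ is conserved, hence $a-\psi(u)u_1$ does not
depend on the $u_j$ by Corollary \ref{C:top}. The same arguments apply with
$u$ and $v$ interchanged. Since $a$ vanishes on the diagonal, it has the
stated form.
\end{proof}

\subsection{Expansion along the diagonal}\label{SS:expansion}
We now work with holomorphic germs at a point of the diagonal with
$u_1\ne0$. Let $I$ be the ideal of germs vanishing on the diagonal. For
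$\rho\in I^i$, its class $\rho^{(i)}$ in $I^i/I^{i+1}$ is a form of degree
$i$ in $m,m_1,\dots$ whose coefficients are functions of the $u_j$. If we
treat $m$ as a new variable, $\rho^{(i)}$ is the coefficient of $\lambda^i$
after the substitution $v=u-\lambda u_1m$. The derivation $D_t$ acts on
these forms by $D_tm=\Lambda m$. By the chain rule, $E_v(\rho)=0$ implies
$E_m(\rho^{(i)})=0$, and
\begin{equation}\label{E:chain}
E_m(\rho^{(1)})=-u_1E_v(\rho)\big|_{v=u}\qquad\text{for }\rho\in I .
\end{equation}

\begin{definition}
Let $\kN$ be the space of cubic forms $m_1\alpha+m\alpha^*$, where $\alpha$
and $\alpha^*$ are quadratic forms with $E_m(\alpha)=E_m(\alpha^*)=0$.
\end{definition}

\begin{lemma}\label{L:N}
If $\theta$ is a function of the $u_j$ and $\theta m^3\in\kN$, then
$\theta=0$.
\end{lemma}

\begin{proof}
Let $\theta m^3=m_1\alpha+m\alpha^*$. Then $\alpha=m\,X(m)$ for a
differential operator $X$, and $\alpha^*=\theta m^2-m_1X(m)$. The condition
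$E_m(\alpha)=0$ means that $X^\dagger=-X$. The condition $E_m(\alpha^*)=0$
then reads $2\theta+D\circ X+X\circ D=0$. If $X\ne0$, the operator
$D\circ X+X\circ D$ has positive order. So $X=0$ and $\theta=0$.
\end{proof}

\begin{lemma}\label{L:Phi3}
We have $\Phi\in I^3$ and
$\Phi^{(3)}\equiv-\frac1{32}(13f''+8Sf)'\,m^3 \pmod{\kN}$.
\end{lemma}

\begin{proof}
Each of the four terms of (\ref{E:Phi}) lies in $I^3$. Put $e=m_1+\xi m$.
The linear parts of $\eps$, $u_1-v_1$, $\xi-\eta$ and $f-\tilde f$ are
$u_1m$, $u_1e$, $e'$ and $f'm-2fm_1$. Hence
$$
\tfrac23\Phi^{(3)}=\frac m4(f'm-2fm_1)e'+\frac{\ddot P}{4}m^2e
-\frac{\dddot Pu_1}{12}m^3-\frac{\dot P}{2u_1}me^2+\frac f2e^3 .
$$
We substitute $\dot P/u_1=f'+2\xi f$,
$\ddot P=f''+3\xi f'+2(\xi'+\xi^2)f$ and $\dddot Pu_1=D\ddot P$, and obtain
\begin{align*}
8\Phi^{(3)}={}&6f(m_1^3-mm_1m_2)+3f'(m^2m_2-2mm_1^2)\\
&+3f''m^2m_1-(f''+2Sf)'m^3 .
\end{align*}
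This can be rewritten as
\begin{align*}
32\Phi^{(3)}={}&m_1\,D\bigl(24fmm_1-18f'm^2\bigr)\\
&+m\,D\bigl(9f''m^2+12f'mm_1-24fm_1^2\bigr)-(13f''+8Sf)'m^3 .
\end{align*}
The first two summands lie in $\kN$.
\end{proof}

\noindent
In the next two statements we make the following assumption, which puts no
restriction on the orders of $\beta$ and $c$.

\medskip
\noindent
$(\ast)$ \emph{The germs $\varphi,\beta,c$ lie in $I$, and $\varphi$
depends only on $u,v,u_1,v_1$. For $a=3\varphi'$ and $\sigma=3D_t\varphi$,
the identity (\ref{E:key}) holds and the functions (\ref{E:rho}) are
conserved.}

\begin{lemma}\label{L:first}
Assume $(\ast)$. Then $E_u(\rho_i)=E_v(\rho_i)=0$ for $i=1,2$. Moreover,
$\varphi^{(1)}=nm$, where $D_tn=\Lambda n$ and $n$ has the form
$n_0(u)+p(u)/u_1$. If $n=0$, then $\beta,c\in I^2$.
\end{lemma}

\begin{proof}
The quadratic part of (\ref{E:key}) is
$3D(\varphi^{(1)})m_2+\beta^{(1)}m_1+c^{(1)}m=0$. The coefficient of
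$m_2^2$ shows that $\varphi^{(1)}$ does not contain $m_1$. So
$\varphi^{(1)}=nm$ with $n=n(u,u_1)$, and
$$
\beta^{(1)}=-3nm_2+\theta m,\qquad c^{(1)}=-3n'm_2-\theta m_1
$$
for some function $\theta$ of the $u_j$. We have
$\rho_1^{(1)}=\beta^{(1)}$ and $\rho_2^{(1)}=c^{(1)}+(D_t-qD)(nm)$. For
$\Gamma_i=E_m(\rho_i^{(1)})$ this gives
$$
\Gamma_1=\theta-3n'',\qquad\Gamma_2=\Gamma_1'+(D_t-\Lambda)n .
$$
By (\ref{E:chain}) and Lemma \ref{L:cosym}, each $\Gamma_i$ is zero or has
even order at least four. The function $(D_t-\Lambda)n$ has order at most
three, because $u_4$ cancels. If $\Gamma_1\ne0$, then $\Gamma_2$ would have
odd order. Hence $\Gamma_1=0$, and then $\Gamma_2=0$ and
$(D_t-\Lambda)n=0$. The coefficient of $u_2u_3$ in the last equation is
$-3(n_{u_1u_1}+2n_{u_1}/u_1)$, which gives the form of $n$. If $n=0$, then
$\theta=0$, so $\beta^{(1)}=c^{(1)}=0$.

Finally, $E_v(\rho_i)$ vanishes on the diagonal. So does $E_u(\rho_i)$,
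since $\rho_i\in I$. Both are zero by Lemma \ref{L:cosym}(1).
\end{proof}

\begin{proposition}\label{P:obstruction}
The assumption $(\ast)$ cannot hold with
\begin{equation}\label{E:phiform}
\varphi=\eps\Bigl(c_0(u)+c_1(u)u_1v_1+\frac{c_2(u)}{u_1v_1}\Bigr)
+O(\eps^2).
\end{equation}
\end{proposition}

\begin{proof}
Suppose that it does. Then $n=c_0u_1+c_1u_1^3+c_2/u_1$. Lemma \ref{L:first}
gives $c_0=c_1=0$. As $P$ is not a square, (\ref{E:point}) gives $c_2=0$.
Hence $\beta,c\in I^2$, the germ $\varphi$ is divisible by $\eps^2$, and
$\varphi^{(2)}=\omega m^2$ with $\omega=\omega(u,u_1)$. The cubic part of
(\ref{E:key}) is
$$
\Phi^{(3)}=m_1\rho_1^{(2)}+m\rho_2^{(2)}+mZ,
$$
where $Z=3\omega'mm_2+6\omega m_1m_2-(D_t-qD)(\omega m^2)$. By Lemma
\ref{L:first}, we get $\Phi^{(3)}\equiv mZ\pmod{\kN}$. Up to a total
derivative, $Z$ equals
$$
-9\omega'm_1^2+\bigl(\tfrac52\omega'''-D_t\omega+q\omega'\bigr)m^2 .
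$$
For any function $\theta$ of the $u_j$ we have
$$
\theta mm_1^2-\tfrac14\theta''m^3
=\tfrac12m_1D(\theta m^2)-\tfrac14m\,D(\theta'm^2)\in\kN .
$$
Therefore $mZ\equiv(\frac14\omega'''-D_t\omega+q\omega')m^3$. By Lemmas
\ref{L:N} and \ref{L:Phi3},
\begin{equation}\label{E:final}
\tfrac14\omega'''-D_t\omega+q\omega'+\tfrac1{32}(13f''+8Sf)'=0 .
\end{equation}
The left-hand side is a polynomial in $u_2,u_3,u_4$. Its coefficients at
$u_4$ and at $u_2u_3$ are
$$
-\frac34\,\omega_{u_1}-\frac{9}{16}\,\frac{P}{u_1^3}
\qquad\text{and}\qquad
\frac34\,\omega_{u_1u_1}+\frac{6\,\omega_{u_1}}{u_1}
+\frac{93}{16}\,\frac{P}{u_1^4}.
$$
The vanishing of the first one gives $\omega_{u_1}=-\frac34P/u_1^3$. The
second one then equals $3P/u_1^4$. Hence $P=0$, which is a square.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(1)]
Suppose that there are compatible operators of unbounded order. By Lemma
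\ref{L:monic} and Proposition \ref{P:a}, near a general point of the
diagonal we have $a=3\varphi'$, where $\varphi=\Psi(u)-\Psi(v)$ and
$3\dot\Psi=\psi$. By Proposition \ref{P:Riccati} and Remark
\ref{R:densities}, the assumption $(\ast)$ holds. Since
$\varphi=\eps\dot\Psi(u)+O(\eps^2)$, this contradicts Proposition
\ref{P:obstruction}.
\end{proof}

\subsection{Equations of KdV type with holomorphic coefficients}
It remains to prove Theorem \ref{T:main}(2). Let $L$ be as stated there,
and suppose that it has a compatible operator of order $l\ge5$. In
(\ref{E:abc}), the terms with $u_3$ and $v_3$ in the coefficient of $D$
come from $3\chi''/\chi$ and agree with those of $Q$. So $a$ and $\beta$
have order at most two. We use $\xi,\eta$ as coordinates instead of
$u_2,v_2$, and put
$$
\partial_1=u_1\frac{\partial}{\partial u_1},\qquad
\partial_2=v_1\frac{\partial}{\partial v_1},\qquad
\partial=\xi\partial_1+\eta\partial_2 .
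$$

\noindent
$\bullet$ \emph{The assumption $(\ast)$ holds.} Proposition \ref{P:Riccati}
with $d=2$ shows that $a$ is conserved. By Corollary \ref{C:top}, it is the
sum of a constant linear combination of $\xi^2,\eta^2$ and a function
affine in $(\xi,\eta)$. By (\ref{E:avanish}), the first summand is zero.
Hence $E_u(a)$ and $E_v(a)$ have order less than four, and vanish by Lemma
\ref{L:cosym}. The form $\vartheta$ in (\ref{E:byparts}) is therefore
closed, and $a=3\varphi'+\mathrm{const}$ for a holomorphic germ
$\varphi(u,v,u_1,v_1)$. Since $a\in I$, the constant is zero and $\varphi$
is constant on the diagonal. We may assume that $\varphi\in I$.

The gauge transform of $L^\chi$ by $\exp(-\varphi)$ has no term with $D^2$.
For this operator, Proposition \ref{P:Riccati} applies with $d=1$ and
$j\le2$. Thus $\rho_1$ and $\rho_2$ are conserved. By Lemma \ref{L:first},
their variational derivatives vanish. We shall use twice that a function of
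order at most two with this property is affine in $(\xi,\eta)$.

\medskip
\noindent
$\bullet$ \emph{The germ $\varphi$ is divisible by $\eps$.} The function
$\beta=\rho_1+a^2/3$ is a polynomial in $(\xi,\eta)$ of degree at most two,
with quadratic part $3(\partial\varphi)^2$. The function $\Phi$ is affine
in $(\xi,\eta)$. By (\ref{E:oneps}), the quadratic part of (\ref{E:key}) at
$\eps=0$ gives
$$
\partial\varphi\cdot\bigl(v_1\xi-u_1\eta+(u_1-v_1)\,\partial\varphi\bigr)=0.
$$
The second factor is non-zero for $u_1=v_1$. So the restriction of
$\varphi$ to $\eps=0$ depends only on $u$, and it vanishes because
$\varphi\in I$. Write $\varphi=\eps\varphi_1(u,u_1,v_1)+O(\eps^2)$.

\medskip
\noindent
$\bullet$ \emph{The germ $\varphi$ has the form (\ref{E:phiform}).}
Eliminating $c$ by (\ref{E:key}), we get
$$
\rho_2-D_t\varphi=\frac{\Phi}{m}-a\Bigl(\frac{m_2}{m}+\frac Q3\Bigr)
-\beta\Bigl(\frac{m_1}{m}+\frac a3\Bigr)+\frac{2a^3}{27}.
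$$
Here $m_1/m$ and $m_2/m+Q/3$ have order two. They are polynomials in
$(\xi,\eta)$ with highest parts $-\frac12(\xi+\eta)$ and $\frac12\xi\eta$.
Next, $D_tu=u_1H$ and
$$
D_t\log u_1=\xi''-\tfrac12\xi^3+\tfrac32(f'+\xi f).
$$
So integration by parts turns $D_t\varphi$ into a function of order at most
two, which is a polynomial in $(\xi,\eta)$ with cubic part
$\frac12\partial^3\varphi-\frac12(\xi^3\partial_1+\eta^3\partial_2)\varphi$.
The resulting representative of $\rho_2$ must be affine in $(\xi,\eta)$.
Hence
$$
\partial^3\varphi-(\xi^3\partial_1+\eta^3\partial_2)\varphi
-3\xi\eta\,\partial\varphi+3(\xi+\eta)(\partial\varphi)^2
-2(\partial\varphi)^3=0 .
$$
The coefficient of $\eps$ in this identity gives
$$
\partial_1^3\varphi_1=\partial_1^2\partial_2\varphi_1=\partial_1\varphi_1,
\qquad
\partial_2^3\varphi_1=\partial_1\partial_2^2\varphi_1=\partial_2\varphi_1 .
$$
It follows that
$\partial_1^2\varphi_1=\partial_1^3\partial_2\varphi_1
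=\partial_1\partial_2\varphi_1$. Applying $\partial_2$, we obtain
$\partial_1\varphi_1=\partial_2\varphi_1$. So $\varphi_1$ is a function of
$u$ and $u_1v_1$, and the equation
$\partial_1^3\varphi_1=\partial_1\varphi_1$ yields (\ref{E:phiform}).

\medskip
\noindent
This contradicts Proposition \ref{P:obstruction}, and Theorem \ref{T:main}
is proved. \qed

\section{Matrix equations attached to a square}\label{S:existence}

In this section $P=p^2$ with $p=p_2u^2+p_1u+p_0$. We obtain the symmetries
of (\ref{E:matrixKN}) from the Lax formalism of the non-commutative
modified KP hierarchy \cite{Ku}; compare also \cite{EGR,Ad}. Put
$$
C=\tfrac12\bigl(p(U)-U_2\bigr)U_1^{-1},\qquad V=-p_2U-\tfrac12p_1,\qquad
\sL=D^2+2CD+V .
$$
This operator acts on the span of $1$ and $U$ by a constant matrix:
\begin{equation}\label{E:span}
\sL(1)=-p_2U-\tfrac12p_1,\qquad\sL(U)=\tfrac12p_1U+p_0 .
\end{equation}
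Let $\sL^{1/2}=D+\cdots$ be its monic pseudo-differential square root. For
odd $n\ge1$, let $A_n$ be the part of $\sL^{n/2}$ containing the strictly
positive powers of $D$, and put $\bG_n=A_n(U)\in\kR$.

\begin{proposition}
The flows $U_{t_n}=\bG_n$ commute pairwise, and the scalar value of $\bG_n$
has order $n$. The right-hand side of (\ref{E:matrixKN}) is $4\bG_3$.
\end{proposition}

\begin{proof}
Let $D_n$ be the total derivative along the $n$-th flow. Both $y=1$ and
$y=U$ satisfy $D_ny=A_n(y)$. Differentiating (\ref{E:span}), we see that
$D_n\sL-[A_n,\sL]$ annihilates $1$ and $U$. This operator has order at most
one, because $[A_n,\sL]=[A_n-\sL^{n/2},\sL]$. As $U_1$ is invertible, it is
zero. Consequently, $D_n\sL^{l/2}=[A_n,\sL^{l/2}]$ for all $l$. The
operators of order at most zero form a subalgebra, and
$[\sL^{n/2},\sL^{l/2}]=0$. Taking positive parts, we therefore get
$D_nA_l-D_lA_n=[A_n,A_l]$. Applied to $U$, this identity says that the
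flows commute.

Write $\sL=(D+C)^2+W$ with $W=V-C'-C^2$. On scalars, $W$ has order three
and is unchanged when $\sL$ is conjugated by a function. The Lax equation
thus implies that $W$ satisfies the $n$-th order equation of the KdV
hierarchy. So $D_nW$ has order $n+3$ in $u$, and the scalar value of
$\bG_n$ has order $n$.

Finally, $A_3$ differs from $X=(D+C)\sL+\frac12W(D+C)$ by an operator of
order zero. Hence, by (\ref{E:span}),
$$
\bG_3=X(U)-X(1)\,U=Cp(U)+\tfrac12p_1U_1+p_2U_1U+\tfrac12WU_1 .
$$
Differentiating the relation $2CU_1=p(U)-U_2$, we find
$$
2WU_1=2VU_1+U_3-Dp(U)+3CU_2-Cp(U).
$$
Together, these formulae give
$4\bG_3=U_3+3C\bigl(U_2+p(U)\bigr)+3p_2[U_1,U]$.
\end{proof}

\noindent
Since the scalar value of (\ref{E:matrixKN}) is (\ref{E:KN}), the proof of
Theorem \ref{T:A} is complete.

\begin{remark}
For the equation (\ref{E:matrixKN}), the coefficient $a$ of the operator
(\ref{E:abc}) is
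$$
a=\frac32\Bigl(\frac{p(u)}{u_1}-\frac{p(v)}{v_1}\Bigr).
$$
For $p\ne0$ it is not a total derivative. Thus the obstruction
(\ref{E:final}) is avoided by means of the conserved density $p(u)/u_1$
from Corollary \ref{C:top}, which exists only when $P$ is a square.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ad}
V.~Adler, \emph{Differential substitutions for non-Abelian equations of KdV
type}, arXiv:2103.04370.

\bibitem{AS}
V.~Adler, V.~Sokolov, \emph{Non-Abelian evolution systems with conservation
laws}, arXiv:2008.09174.

\bibitem{CLL}
H.~Chen, Y.~Lee, C.~Liu, \emph{Integrability of nonlinear Hamiltonian
systems by inverse scattering method}, Phys. Scripta \textbf{20} (1979),
490--492.

\bibitem{EGR}
P.~Etingof, I.~Gelfand, V.~Retakh, \emph{Factorization of differential
operators, quasideterminants, and nonabelian Toda field equations},
arXiv:q-alg/9701008.

\bibitem{KVV}
D.~Kaliuzhnyi-Verbovetskyi, V.~Vinnikov, \emph{Foundations of free
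noncommutative function theory}, Math. Surveys Monogr. \textbf{199}, Amer.
Math. Soc., 2014.

\bibitem{KN}
I.~Krichever, S.~Novikov, \emph{Holomorphic bundles over algebraic curves
and non-linear equations}, Russian Math. Surveys \textbf{35} (1980), no.~6,
53--79.

\bibitem{Ku}
B.~Kupershmidt, \emph{KP or mKP. Noncommutative mathematics of Lagrangian,
Hamiltonian, and integrable systems}, Math. Surveys Monogr. \textbf{78},
Amer. Math. Soc., 2000.

\bibitem{MS}
A.~Meshkov, V.~Sokolov, \emph{Integrable evolution equations with constant
separant}, arXiv:1302.6010.

\bibitem{MSS}
A.~Mikhailov, A.~Shabat, V.~Sokolov, \emph{The symmetry approach to
classification of integrable equations}, in: What is integrability?,
Springer, 1991, 115--184.

\bibitem{Ol}
P.~Olver, \emph{Applications of Lie groups to differential equations}, 2nd
ed., Graduate Texts in Math. \textbf{107}, Springer, 1993.

\bibitem{OS}
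P.~Olver, V.~Sokolov, \emph{Integrable evolution equations on associative
algebras}, Comm. Math. Phys. \textbf{193} (1998), 245--268.

\bibitem{Sok84}
V.~Sokolov, \emph{Hamiltonian property of the Krichever--Novikov equation},
Dokl. Akad. Nauk SSSR \textbf{277} (1984), no.~1, 48--50.

\bibitem{Sok17}
V.~Sokolov, \emph{Symmetry approach to integrability and non-associative
algebraic structures}, arXiv:1711.10624.

\bibitem{SS}
S.~Svinolupov, V.~Sokolov, \emph{Vector-matrix generalizations of classical
integrable equations}, Theoret. and Math. Phys. \textbf{100} (1994),
959--962.

\bibitem{SSY}
S.~Svinolupov, V.~Sokolov, R.~Yamilov, \emph{On B\"acklund transformations
for integrable evolution equations}, Soviet Math. Dokl. \textbf{28} (1983),
165--168.

\end{thebibliography}

\end{document}
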